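# Vortex lattices of rapidly rotating Bose-Einstein condensates with a nearly linear number of grid points

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze gauge-covariant finite differences of arbitrary order $2m$ for the stationary Gross-Pitaevskii (GP) equation of a rotating condensate in two (2D) and three (3D) dimensions. With space step $h$, the relative error of the ground-state energy $E_0$ is at most $(Cmh\sqrt{E_0})^{2m}$ once the bracket is small. The constant $C$ is absolute, so the bound is uniform in the nonlinearity, the trap anisotropy, the order and the rotation frequency, up to the centrifugal limit. No nondegeneracy is assumed, and a corresponding residual bound holds for metastable states. In the 2D rapid-rotation regime, accuracy $\delta$ for a condensate with Feynman vortex number $N$ therefore takes $N\,\mathrm{polylog}(N/\delta)$ grid points. In the same regime we prove that every Cartesian product basis and every shape-regular adaptive finite element space needs at least $cN^2$ unknowns. The central differences in the programs of Kishor Kumar et al. need at least $cN^3$. We also show that the energy reported for their 2D 61-vortex lattice exceeds the ground-state energy by more than $0.05$. All results are analytical.

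**Keywords:** Rotating Bose-Einstein condensate; Gross-Pitaevskii equation; Link variables; Vortex lattice; Uniform error estimate

**Method summary**

*Nature of problem:* Stationary states of a harmonically trapped rotating condensate with many vortices.

*Solution method:* Rotation enters as phase factors in a banded difference operator along each grid line. The discrete problem is solved by an imaginary-time iteration whose fixed points do not depend on the time step.

## 1. Introduction

The programs of Kishor Kumar, Lončar, Muruganandam, Adhikari and Balaž [1] solve the rotating GP equation by the split-step Crank-Nicolson method with central differences, and produce lattices of up to 61 vortices. More accurate solvers use Fourier expansions [2,3] or adaptive finite elements [4]. Here we ask how the size of the discrete problem must grow with the number of vortices.

Henning and Yadav [5] proved finite element estimates of optimal order for fixed physical parameters. Henning, Persson and Pilichos [6] made the parameter dependence explicit in the Thomas-Fermi scaling. Their estimates control the $H^1$ error, under a mesh condition that involves the spectral gap of the Hessian and the distance from critical rotation. Chauleur, Dujardin and Roussel [7] proved convergence of finite volume minimizers. None of these results is uniform in the centrifugal limit.

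The difficulty lies in the phase. A cloud with $N$ vortices has radius of order $\sqrt N$, and the wave number of its phase is also of order $\sqrt N$. Resolving this phase takes $N^2$ points, although the density varies only on the scale of the vortex spacing.

The link variables of lattice gauge theory are a known way to absorb such a phase. They were applied to the Schrödinger equation by Governale and Ungarelli [8] and extended to general stencils by Halvorsen and Kvaal [9]. Christiansen and Halvorsen [10] analyzed gauge-invariant schemes for linear problems. Mingarelli, Keaveny and Barnett [11] used link variables for periodic vortex lattices. Landau-level bases [12,13] serve a similar purpose, at the price of dense transforms.

The stencil below is of the type described in Ref. [9] and is not new. Our contributions are a nonlinear error bound uniform in all parameters and in the order, the nearly linear size that follows from it, and lower bounds for the standard methods. We know of no earlier result of these kinds for rotating condensates.

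Section 2 introduces the scheme and states the error bound. Section 3 proves it, reduces the grid to a finite one, and treats the imaginary-time iteration. Section 4 counts unknowns, proves the lower bounds, and revisits the largest 2D example of Ref. [1]. Section 5 summarizes the results and their limits.

## 2. The Gross-Pitaevskii equation in the rotating frame

We use the dimensionless units of Ref. [1], with dimension $d=2$ or $3$, trap frequencies $\gamma,\nu,\lambda$, nonlinearity $g>0$, and $0\le\Omega<\min(\gamma,\nu)$. Put
$$
A(x)=\Omega(-x_2,x_1,0),\qquad P=-i\nabla-A,\qquad T=\tfrac12\sum_jP_j^2,\qquad V=\tfrac12\sum_j\omega_j^2x_j^2,
$$
where $\omega_1^2=\gamma^2-\Omega^2$, $\omega_2^2=\nu^2-\Omega^2$ and $\omega_3=\lambda$. The third coordinate is omitted in 2D. The energy and the GP operator are
$$
E[\psi]=\langle\psi,(T+V)\psi\rangle+\frac g2\int|\psi|^4,\qquad H[\psi]=T+V+g|\psi|^2. \tag{1}
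$$

A stationary state is a finite-energy solution of $H[\psi]\psi=\mu\psi$ with $L^2$ norm $\|\psi\|=1$. We use the standard facts that minimizers exist and that stationary states are smooth and rapidly decreasing. Let $E_0$ be the minimum energy. The commutators $[P_1,P_2]=2i\Omega$ and $[x_j,P_j]=i$ give $T\ge\Omega$ and $E_0\ge\omega_j/2$. Also $\mu=E[\psi]+\frac g2\int|\psi|^4\le2E[\psi]$.

On the grid $h\mathbb Z^d$ we write $\int_h=h^d\sum$, with norm $\|\cdot\|_h$. Since $A_j$ does not depend on $x_j$, the operator $U_j=e^{ihP_j}$ acts on grid functions:
$$
(U_ju)(x)=e^{-ihA_j(x)}u(x+he_j).
$$
We replace $T$ by the central difference of order $2m$ built from these shifts,
$$
T_h=\frac1{h^2}\sum_{j=1}^d\sum_{s=1}^mc_s\,(2-U_j^s-U_j^{-s}),\qquad c_s=\frac{(-1)^{s+1}(m!)^2}{s^2(m-s)!\,(m+s)!}. \tag{2}
$$
Note that $|c_s|\le s^{-2}$. Each direction contributes a Hermitian band matrix on every grid line, which is tridiagonal for $m=1$.

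Using $T_h$ and $\int_h$ in Eq. (1) defines $E_h$, $H_h$, the discrete stationary states, and the minimum $E_{0,h}$. The minimum is attained because $V\to\infty$.

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Let $\Lambda\ge4E_0$, $m\ge1$ and $C_0mh\sqrt\Lambda\le1/3$, and put*
$$
\eta=(C_0mh\sqrt\Lambda)^{2m}.
$$
*Let $J$ be the linear interpolation operator defined in Eq. (12). Suppose that either*

*(a) $\psi$ is a stationary state with $\mu\le\Lambda$ and $u$ is its restriction to the grid, or*

*(b) $u$ is a discrete stationary state with $\mu\le\Lambda$ and $\psi=Ju$.*

*Then*
$$
\begin{gathered}
\big|\|\psi\|^2-\|u\|_h^2\big|\le\eta,\qquad |E[\psi]-E_h[u]|\le\Lambda\eta,\\
\|(H[\psi]-\mu)\psi\|+\|(H_h[u]-\mu)u\|_h\le\Lambda\eta .
\end{gathered}\tag{3}
$$
*Moreover, for every discrete minimizer $u$,*
$$
|E_{0,h}-E_0|\le\Lambda\eta,\qquad E\big[Ju/\|Ju\|\big]\le E_0+\Lambda\eta. \tag{4}
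$$

The radius of the cloud and the number of vortices do not enter these bounds.

## 3. Details about the method

The change of variable $x\mapsto\sqrt\Lambda\,x$ divides energies and frequencies by $\Lambda$. It replaces $h$ by $h\sqrt\Lambda$ and $g$ by $g\Lambda^{d/2-1}$. In proving Theorem 1 we may therefore assume
$$
\Lambda=1,\qquad\Omega\le1,\qquad\omega_j\le2,\qquad0\le\mu\le1,\qquad mh\le\tfrac1{10}.
$$
In particular $|\nabla\sqrt V|\le\sqrt2$. The letters $C,c$ denote positive absolute constants.

### 3.1. Regularity independent of the size of the cloud

Write $\arcsin^2\sqrt y=\sum_{n\ge0}\alpha_ny^{n+1}$, where $\alpha_n=2^{2n+1}(n!)^2/(2n+2)!$. Then $\alpha_0=1$ and $\sum\alpha_n=\pi^2/4$. The symmetric $(2m+1)$-point formula of order $2m$ is unique, so
$$
T_h=\tfrac12\sum_jt(P_j),\qquad t(k)=\frac4{h^2}\sum_{n<m}\alpha_n\sin^{2n+2}\frac{hk}2 .
$$
For all real $k$,
$$
0\le k^2-t(k)\le\tfrac{\pi^2}4k^2(hk/2)^{2m}. \tag{5}
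$$
For $|hk|\le\pi$ this bounds the tail of the series. For $|hk|>\pi$ it follows from $0\le t\le\pi^2/h^2$.

With $D_j=(U_j-1)/h$, we obtain the divergence form
$$
T_h=\tfrac12\sum_jD_j^*G_jD_j,\qquad G_j=\sum_{n<m}\alpha_n\Big(\frac{2-U_j-U_j^*}4\Big)^n\ge1. \tag{6}
$$
The operator $G_j$ is a combination of $U_j^s$, $|s|<m$, whose coefficients have absolute sum at most $\pi^2/4$. This bound is what makes the estimates independent of the order.

We allow a small source term, which will account for the boundary in Section 3.3. Let $\|u\|_h=1$ and
$$
(H_h[u]-\mu)u=f,\qquad(1+\sqrt g)\,\|(1+V)f\|_h\le(mh)^{2m+4}, \tag{7}
$$
with $f$ finitely supported. For $z\in\mathbb R^d$ put $\rho_z(x)=e^{-|x-z|}$ and
$$
b_z=\|\rho_zu\|_h+(mh)^{-2m-4}\|\rho_zf\|_h .
$$

**Lemma 1.** *For all $z$, $j$ and $0\le n\le2m+4$,*
$$
gb_z^2\le C,\qquad\sum_{a\in\mathbb Z^d}(1+V(a))^2b_a^2\le C,\qquad\|\rho_zD_j^nu\|_h\le C^{n+1}n!\,b_z. \tag{8}
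$$
*The same bounds hold for a continuous stationary state, with $D_j=iP_j$, $f=0$ and continuous norms.*

*Proof.* We treat the grid case and drop the subscript on norms. The continuous case is the same calculation with $G_j=1$, no shifts, and $[D_j,D_k]$ a constant of modulus at most 2. Since $T_h$ is bounded and has finite range, Eq. (7) gives $V^ku\in\ell^2$ for every $k$. Thus all sums below converge.

*Step 1: weighted coercivity.* Let $\log\rho$ be 1-Lipschitz, and put
$$
\|v\|_\rho^2=\|\rho\sqrt{1+V}\,v\|^2+\sum_j\|\rho D_jv\|^2,\qquad L=T_h+V.
$$
Let $\partial_j^h$ be the ordinary forward difference. We have $D_j(\rho^2v)=\rho^2D_jv+(\partial_j^h\rho^2)U_jv$ and $|\partial_j^h\rho^2|\le C\rho^2$. Moreover,
$$
\|\rho G_j\rho^{-1}-G_j\|\le\tfrac{\pi^2}4(e^{mh}-1)<\tfrac12 .
$$
Equation (6) and Young's inequality give
$$
\operatorname{Re}\langle\rho^2v,Lv\rangle\ge c\|v\|_\rho^2-C\|\rho v\|^2. \tag{9}
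$$
Testing Eq. (7) with $\rho^2u$, we find
$$
\|u\|_\rho^2+g\int_h\rho^2|u|^4\le C\big(\|\rho u\|^2+\|\rho f\|^2\big). \tag{10}
$$

Since $\|\rho_zu\|^4\le C\int_h\rho_z^2|u|^4$, the number $Y=g\|\rho_zu\|^2$ satisfies $Y^2\le C(Y+1)$. This proves the first bound in (8).

Taking first $\rho=1$ and then $\rho=\sqrt{1+V}$ in (10) gives $\|(1+V)u\|\le C$. The second bound follows from $1+V(a)\le C(1+|x-a|^2)(1+V(x))$.

*Step 2: commutators.* Fix $j$ and write $\operatorname{ad}X=[D_j,X]$. For $k\ne j$ we have $U_jU_k=e^{i\beta}U_kU_j$ with $|\beta|\le2h^2$. Hence
$$
\operatorname{ad}^lU_k^s=\Big(\frac{e^{is\beta}-1}h\Big)^lU_k^sU_j^l,\qquad\Big|\frac{e^{is\beta}-1}h\Big|\le2|s|h .
$$
With respect to the norm $\|\rho\,\cdot\|$, the operators $\operatorname{ad}^lD_k$ and $\operatorname{ad}^lD_k^*$ for $l\ge1$, and $\operatorname{ad}^lG_k$ for $l\ge0$, are therefore bounded by $C^{l+1}$.

For the potential, $\operatorname{ad}V=(\partial_j^hV)U_j$ with $|\partial_j^hV|\le C\sqrt{1+V}$. Further, $\operatorname{ad}^2V=\omega_j^2U_j^2$ and $\operatorname{ad}^3V=0$.

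Expand $\operatorname{ad}^l(D_k^*G_kD_k)$ into $3^l$ terms. Move any undifferentiated $D_k^*$ onto the test function. This gives
$$
|\langle\rho^2w,(\operatorname{ad}^lL)v\rangle|\le C^l\|w\|_\rho\|v\|_\rho,\qquad l\ge1. \tag{11}
$$

*Step 3: the cubic term.* Let $v_n=D_j^nu$. Multiplication by $e^{-iA_jx_j}$ conjugates $D_j$ to $\partial_j^h$. The discrete Leibniz rule thus gives
$$
|D_j^n(|u|^2u)(x)|\le\sum_{p+q+r=n}\frac{n!}{p!\,q!\,r!}\,|v_p(x)|\,|v_q(x+phe_j)|\,|v_r(x+(p+q)he_j)| .
$$
We have $\big|\partial_k^h|v|\big|\le|D_kv|$. The local Sobolev embedding $H^1\subset L^6$ holds uniformly on the grid, by multilinear interpolation. Apply it and Hölder's inequality on unit cubes, and sum the squares. The norm $\|\rho\,\cdot\|$ of each triple product is then at most
$$
C\|v_p\|_\rho\,\sup_z\|v_q\|_{\rho_z}\,\sup_z\|v_r\|_{\rho_z}.
$$

*Step 4: induction.* For $n\ge1$,
$$
Lv_n=\mu v_n-\sum_{l=1}^n\binom nl(\operatorname{ad}^lL)v_{n-l}-gD_j^n(|u|^2u)+D_j^nf .
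$$
Test with $\rho_z^2v_n$, and move one $D_j$ from the cubic term onto the test function. The lower-order terms are controlled by $\|\rho_zv_n\|^2\le\|v_n\|_{\rho_z}\|v_{n-1}\|_{\rho_z}$. For $n\le2m+4$, the inequality $m^n\le e^mn!$ gives
$$
\|\rho_zD_j^nf\|\le(3m)^n(mh)^{2m+4-n}b_z\le(3e)^nn!\,b_z .
$$

Set $y_n=\sup_z\|v_n\|_{\rho_z}/(n!\,b_z)$. Equation (10) gives $y_0\le C$. Equations (9) and (11), Step 3 and $gb_z^2\le C$ give
$$
y_n\le C^{n+1}+C\sum_{l=1}^n\frac{C^l}{l!}y_{n-l}+C\sum_{p+q+r=n-1}y_py_qy_r .
$$
So $y_n$ is at most the $n$th Taylor coefficient of the solution $X(\zeta)$ of
$$
X=\frac C{1-C\zeta}+C(e^{C\zeta}-1)X+C\zeta X^3 .
$$
This solution is analytic near $\zeta=0$ by the implicit function theorem. Hence $y_n\le C^{n+1}$ with a larger $C$. ∎

### 3.2. Passing between the grid and the continuum

In this subsection $X\lesssim Y$ means $X\le C^mY$. Such factors will be absorbed in $C_0$.

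We use Ehrenpreis cutoffs [14]. In each coordinate, convolve the indicator of $[-\frac12,\frac12]$ with $2m+5$ normalized indicators of centered intervals of length $1/(2m+5)$. The product $\chi$ over the coordinates is supported in $[-1,1]^d$ and satisfies $|\partial^\alpha\chi|\le(Cm)^{|\alpha|}$ for $|\alpha|\le2m+4$. Its translates $\chi_a$, $a\in\mathbb Z^d$, sum to one.

The function $\tilde\chi_a=\sum_{|a'-a|_\infty\le2}\chi_{a'}$ equals one on $a+[-2,2]^d$ and is supported in $Q_a=a+[-3,3]^d$. Let $\Gamma_a(x)=e^{iA(a)\cdot x}$. Then
$$
\bar\Gamma_aP\,\Gamma_a=-i\nabla-A(x-a),
$$
which has bounded coefficients near $a$. With $I_h$ denoting ordinary sinc interpolation, define
$$
Ju=\sum_a\tilde\chi_a\Gamma_a\,I_h(\chi_a\bar\Gamma_au). \tag{12}
$$
Then $Ju=u$ on the grid. Finally, put
$$
[\psi]_a=\max_{|\alpha|\le2m+4}m^{-|\alpha|}\|\partial^\alpha(\bar\Gamma_a\psi)\|_{L^2(Q_a)} .
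$$

**Lemma 2.** *If $\psi$ is a stationary state with $\mu\le1$, or if $\psi=Ju$ with $u$ satisfying (7), then*
$$
\sum_a(1+V(a))^2[\psi]_a^2\lesssim1,\qquad\sup_ag[\psi]_a^2\lesssim1. \tag{13}
$$

*Proof.* By Lemma 1 it suffices to show $[\psi]_a\lesssim b_a$. On the grid,
$$
\partial_j^h=e^{ihA_j(x-a)}\,\bar\Gamma_aD_j\Gamma_a+\frac{e^{ihA_j(x-a)}-1}h .
$$
The two terms commute, and the second is bounded near $a$. The binomial formula, (8) and the Leibniz rule give
$$
\|(\partial_j^h)^n(\chi_a\bar\Gamma_au)\|_h\lesssim m^nb_a,\qquad n\le2m+4.
$$

For $|k|_\infty\le\pi/h$ we have $|k_j|\le\frac\pi{2h}|e^{ihk_j}-1|$ and $|k^\alpha|\le\max_j|k_j|^{|\alpha|}$. By Plancherel's theorem,
$$
\|\partial^\alpha I_h(\chi_a\bar\Gamma_au)\|\lesssim m^{|\alpha|}b_a .
$$
Only boundedly many terms $a'$ of (12) meet $Q_a$. For these, $b_{a'}\le Cb_a$, and $\bar\Gamma_a\Gamma_{a'}$ is a plane wave with bounded wave vector. Thus $[Ju]_a\lesssim b_a$.

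In the continuous case use $\partial_j=\bar\Gamma_a(iP_j)\Gamma_a+iA_j(x-a)$, a sum of cutoffs $\chi_{a'}$ equal to one on $Q_a$, and Plancherel's theorem in the same way. ∎

**Lemma 3.** *Let $\psi$ satisfy (13), and put $r=(H[\psi]-\mu)\psi$. Then*
$$
\|(T-T_h)\psi\|_h+\Big|\int_h|\psi|^2-\int|\psi|^2\Big|+g\Big|\int_h|\psi|^4-\int|\psi|^4\Big|\lesssim(mh)^{2m},
$$
*and*
$$
\|r\|_h\le C\|r\|+C^m(mh)^{2m},\qquad\|r\|\le C\|r\|_h+C^m(mh)^{2m}.
$$

*Proof.* Put $F=e^{-iA_j(x-a)(x_j-a_j)}\bar\Gamma_a\tilde\chi_a\psi$. The extra phase is a quadratic polynomial in $x-a$ with bounded coefficients. Cauchy's estimates for its exponential give $\|\partial^\alpha F\|\lesssim m^{|\alpha|}[\psi]_a$ for $|\alpha|\le2m+4$.

The stencil has radius $mh<1$. On $a+[-1,1]^d$, the function $(P_j^2-t(P_j))\psi$ therefore has the same modulus as the multiplier $k_j^2-t(k_j)$ applied to $F$. By (5) and $H^2\subset L^\infty$, this modulus is at most
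$$
Ch^{2m}\|\partial_j^{2m+2}F\|_{H^2}\lesssim(mh)^{2m}[\psi]_a .
$$
Summing the squares over $a$ bounds $\|(T-T_h)\psi\|_h$.

Now let $s=2m+2\ge4$. For compactly supported $F\in H^s$,
$$
\Big|\int_hF-\int F\Big|\le Ch^s\sum_j\|\partial_j^sF\|_{L^1},\qquad\big|\|F\|_h-\|F\|\big|\le Ch^s\sum_j\|\partial_j^sF\|. \tag{14}
$$
Indeed, by Poisson summation the Fourier transform of the samples is $\sum_n\hat F(k+2\pi n/h)$ for $|k|_\infty\le\pi/h$. For $n\ne0$ we have $|k+2\pi n/h|_\infty\ge\pi|n|_\infty/h$, and $\sum_{n\ne0}|n|_\infty^{-s}\le C$. Setting $k=0$ gives the first inequality. The Cauchy-Schwarz inequality in $n$ and Plancherel's theorem give the second.

The norm $\max_{|\alpha|\le s}m^{-|\alpha|}\|\partial^\alpha\cdot\|_{L^2(Q_a)}$ is submultiplicative up to a factor $C^m$. This is because in each Leibniz term one factor has order at most $s-2$ and can be bounded in $L^\infty$.

By (13), the derivatives of order $s$ of $\chi_a|\psi|^2$ and of $g\chi_a|\psi|^4$ therefore have $L^1$ norm $\lesssim m^s[\psi]_a^2$. Those of $\chi_a\bar\Gamma_ar$ have $L^2$ norm $\lesssim m^s(1+V(a))[\psi]_a$. Apply (14) to these three functions and sum over $a$, using $c\le\sum_a\chi_a^2\le1$ for the last. ∎

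*Proof of Theorem 1.* In case (a) the continuous residual $r$ vanishes. In case (b) the discrete residual vanishes. On the grid the two residuals differ by $(T-T_h)\psi$. Lemmas 2 and 3 show that both are $\lesssim(mh)^{2m}$, as are the differences of the squared norms and of the interaction energies. The identity
$$
E[\psi]=\mu\|\psi\|^2-\frac g2\int|\psi|^4+\langle\psi,r\rangle
$$
and its discrete counterpart give the same bound for the energy difference. Thus (3) holds with $\eta_1=(C_1mh)^{2m}$ in place of $\eta$, for an absolute $C_1\ge1$. **The same argument proves (3) for $\psi=Ju$ whenever $u$ satisfies (7).**

Take $C_0=4C_1$, so that $\eta_1\le\eta/16$. Normalizing the transferred state multiplies its energy by at most $(1-\eta_1)^{-2}\le1+3\eta_1$.

A continuous minimizer has $\mu\le2E_0\le\frac12$. Case (a) gives $E_{0,h}\le E_0+3\eta_1\le\frac12$. A discrete minimizer then has $\mu\le1$, and case (b) gives
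$$
E_0\le E[Ju/\|Ju\|]\le E_{0,h}+3\eta_1 .
$$
This proves (4). ∎

### 3.3. A finite grid

We return to the original units. Let $\varepsilon\ge E_0-\Omega$, and choose
$$
\Lambda=5(\Omega+\varepsilon),\qquad m\ge\log\big(\Lambda/\varepsilon+g\Lambda^{d/2-1}\big),\qquad h=\frac1{3C_0m\sqrt\Lambda}. \tag{15}
$$
Then $\eta=9^{-m}$ and $\Lambda\eta\le\varepsilon/5$. Define
$$
W=\{V\le8\varepsilon\},\qquad B=\{x\in h\mathbb Z^d:\operatorname{dist}(x,W)\le C_2m^{3/2}\varepsilon^{-1/2}\}.
$$
Let $E_B$ be the minimum of $E_h$ over normalized functions supported in $B$. Such a function is *stationary on $B$* if the discrete GP equation holds at the points of $B$.

**Theorem 2.** *For a sufficiently large absolute constant $C_2$, we have $|E_B-E_0|\le2\Lambda\eta$. If $u$ is stationary on $B$ and $E_h[u]\le\Omega+2\varepsilon$, then $u$ and $\psi=Ju$ satisfy (3). This includes every minimizer on $B$.*

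*Proof.* Rescale to $\Lambda=1$. Apply (4) in 2D with the same $\Omega,h,m$, and let $g,\omega_1,\omega_2\to0$. The minimum energy of this auxiliary problem tends to $\Omega$, so Theorem 1 applies. Testing with finitely supported functions gives $T_h\ge\Omega-\eta$. The same bound holds in 3D, plane by plane.

Let $u$ be stationary on $B$ or on the whole grid, with $E_h[u]\le\Omega+2\varepsilon$. Its interaction energy is at most $3\varepsilon$, so $\mu\le\Omega+5\varepsilon\le1$.

We use Agmon's weight method [15]. Put $\sigma=\sqrt{\varepsilon/(6m)}$ and $\theta=\sigma\operatorname{dist}(x,W)$, first truncated at a finite height, and let $v=e^\theta u$. Symmetrizing multiplies each matrix element of $T_h$ by $\cosh(\theta(x)-\theta(x'))$. By (2),
$$
\begin{aligned}
\operatorname{Re}\langle e^{2\theta}u,T_hu\rangle
&\ge\langle v,T_hv\rangle-2d\sum_{s=1}^m\frac{\cosh(\sigma sh)-1}{s^2h^2}\,\|v\|_h^2\\
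&\ge(\Omega-2\varepsilon)\|v\|_h^2 .
\end{aligned}
$$
The equation for $u$ now gives $\int_h(V-7\varepsilon)|v|^2\le0$. Since $\theta=0$ on $W$, removing the truncation yields $\|e^\theta u\|_h^2\le8$.

Consequently, the part of $u$ within distance $mh$ of $h\mathbb Z^d\setminus B$ has norm at most $Ce^{-C_2m/3}$. Also $\|T_h\|\le Cm^2$.

Apply this first to a minimizer on the whole grid, which has $E_{0,h}\le\Omega+2\varepsilon$ by (4). Restricting it to $B$ and normalizing raises its energy by at most $Cm^2e^{-C_2m/3}\le\eta$. So $E_{0,h}\le E_B\le E_{0,h}+\eta$. This proves the first assertion and gives $E_B\le\Omega+2\varepsilon$.

If $u$ is stationary on $B$, its residual on the whole grid is $f=\mathbf 1_{B^c}T_hu$, with $\|f\|_h\le Cm^2e^{-C_2m/3}$. By (15), $g\le e^m$ and $1/\varepsilon\le e^m$. Hence $V\le C_2^2C^m$ on the support of $f$. Since $mh=1/(3C_0)$, condition (7) holds for large $C_2$, and (3) follows. ∎

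### 3.4. Imaginary-time propagation

We use the standard projected Euler step on $B$:
$$
\mu_k=\langle u^k,H_h[u^k]u^k\rangle,\qquad r^k=\mathbf 1_B(H_h[u^k]-\mu_k)u^k,\qquad u^{k+1}=\frac{u^k-\tau r^k}{\|u^k-\tau r^k\|_h}. \tag{16}
$$
Its fixed points are exactly the states stationary on $B$.

**Proposition 1.** *Let $u^0$ be normalized and supported in $B$. Put*
$$
M=\max\Big\{7dh^{-2}+\max_BV+2E_h[u^0],\ g\|u^0\|_\infty^2\Big\},\qquad\tau=\frac1{4M}.
$$
*Then $E_h[u^{k+1}]\le E_h[u^k]-\tau\|r^k\|_h^2$, and hence*
$$
\min_{k<n}\|r^k\|_h^2\le4ME_h[u^0]/n .
$$
*The whole sequence converges to a state stationary on $B$.*

*Proof.* The operator norms of $T_h$ on $\ell^2$ and $\ell^\infty$ are at most $7dh^{-2}$. Suppose inductively that $g\|u^k\|_\infty^2\le M$ and $E_h[u^k]\le E_h[u^0]$. Then $0\le\mu_k\le2E_h[u^0]$.

The map $s\mapsto s(1+\tau\mu_k-\tau V-\tau s^2)$ is nondecreasing on $[0,\sqrt M]$. Therefore
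$$
\sqrt g\,|u^k-\tau r^k|\le\sqrt M\,(1+\tau\mu_k-\tau M+7d\tau h^{-2})\le\sqrt M .
$$
The same bound holds on the segment from $u^k$ to $u^k-\tau r^k$. Taylor's formula gives
$$
E_h[u^k-\tau r^k]\le E_h[u^k]-2\tau\|r^k\|_h^2+4M\tau^2\|r^k\|_h^2 .
$$
Since $r^k\perp u^k$, normalization divides by a number at least one. It increases neither the energy nor the maximum. This closes the induction and proves the decay.

Finally $\|u^{k+1}-u^k\|_h\le\tau\|r^k\|_h$. The energy thus drops by at least $\|r^k\|_h\|u^{k+1}-u^k\|_h$, and it is unchanged only at a fixed point. On the sphere, $2r^k$ is the gradient of the analytic function $E_h[u/\|u\|_h]$. A bounded sequence with these two descent properties for an analytic function converges [16, Theorem 3.2]. Its limit is stationary because $r^k\to0$. ∎

## 4. Results for vortex lattices

We now take $d=2$, $\gamma=\nu=1$, $\kappa=\sqrt{1-\Omega^2}$, and consider the rapid-rotation regime
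$$
\tfrac12\le\Omega<1,\qquad g\ge1,\qquad\kappa\sqrt g\le10. \tag{17}
$$
It contains all four parameter pairs in Table 1 of Ref. [1], and the limit $\Omega\to1$ at any fixed $g\ge1$. Replacing 10 by another number changes only the constants.

We measure the size of the lattice by
$$
N=\frac{2\Omega}\kappa\sqrt{\frac g\pi}.
$$
This is Feynman's vortex density $\Omega/\pi$ times the Thomas-Fermi area. No statement about individual zeros is needed.

### 4.1. Size of the covariant problem

The normalized functions $\varphi_k\propto(x_1+ix_2)^ke^{-\Omega|x|^2/2}$ satisfy
$$
T\varphi_k=\Omega\varphi_k,\qquad\int|x|^2|\varphi_k|^2=\frac{k+1}\Omega,\qquad\sum_{k\ge0}|\varphi_k|^2=\frac\Omega\pi .
$$
Average the energy of $n^{-1/2}\sum_{k<n}e^{i\theta_k}\varphi_k$ over independent uniform phases, with $n=\lceil N\rceil$. Pointwise, the mean of the squared density is at most twice the square of the mean density. Hence
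$$
E_0-\Omega\le\frac{\kappa^2(n+1)}{4\Omega}+\frac{g\Omega}{\pi n}\le2\kappa\sqrt g .
$$
We may thus take $\varepsilon=2\kappa\sqrt g$. Under (17), $\varepsilon$ is comparable to $g/N$, while $\Lambda\le C$ and $g\le CN$.

**Corollary.** *Assume (17), let $0<\delta<1$, and take $m=\lceil C\log(2+N/\delta)\rceil$ with a large enough absolute $C$. Then $|E_B-E_0|\le\delta$, the errors in (3) for the states of Theorem 2 are at most $\delta$, and*
$$
\#B\le CNm^2\Big(1+\frac{m^3}g\Big). \tag{18}
$$
*One step of (16) costs $O(m\,\#B)$ operations. If $E_h[u^0]\le C$ and $g\|u^0\|_\infty^2\le Cm^3$, a discrete residual at most $\delta$ is reached within $O(m^3\delta^{-2})$ steps.*

*Proof.* This $m$ satisfies (15) and $2\Lambda9^{-m}\le\delta$. The set $B$ lies in a disc of squared radius at most
$$
C(\varepsilon/\kappa^2+m^3/\varepsilon)\le CN(1+m^3/g).
$$
Also $h^{-2}\le Cm^2$ and $\max_BV\le Cm^3$. Apply Theorem 2 and Proposition 1. ∎

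Even an accuracy $\delta=N^{-p}$, for any fixed $p$, takes only $N\,\mathrm{polylog}\,N$ unknowns.

### 4.2. Lower bounds for the standard methods

Let $S_j$ and $\Delta_j\ge0$ be the three-point central differences for $-i\partial_j$ and $-\partial_j^2$. With equal space steps, the discretization of Ref. [1] corresponds to the energy $E_h^{\rm c}$ in which $T+V$ is replaced by
$$
L^{\rm c}=\tfrac12(\Delta_1+\Delta_2)+\Omega(x_2S_1-x_1S_2)+\tfrac12|x|^2 .
$$

**Theorem 3.** *Assume (17). Let $\psi$ be normalized with $E[\psi]\le\Omega+2\varepsilon$, for example a ground state. Let $\|v\|=1$ and $|\langle v,\psi\rangle|\ge\frac12$.*

*(a) If $v$ is a sum of $q$ products of a function of $x_1$ and a function of $x_2$, then $q\ge cN$. Thus every product space $X_1\otimes X_2$ containing $v$ has dimension at least $cN^2$.*

*(b) Suppose $v$ is a polynomial of degree at most $p_K$ on each triangle $K$ of a finite mesh and vanishes elsewhere. Suppose all diameters are at most $\sqrt N$. Then $\sum_K(p_K+1)^2\ge cN^2$, where $c$ depends only on a lower bound for the angles.*

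*(c) If $h\le c$, every normalized grid function with $E_h^{\rm c}[u]\le\Omega+2\varepsilon$ is supported on at least $cN^4/g\ge c'N^3$ points.*

Part (a) covers Fourier, Hermite and Chebyshev product bases, and product elements on nonuniform grids.

*Proof.* Since $T\ge\Omega$, the energy bound implies
$$
\|P\psi\|\le C,\qquad\int|x|^2|\psi|^2\le CN,\qquad\int|\psi|^4\le C/N. \tag{19}
$$

(a) Let $w=\ell^{-1}\mathbf 1_{[-\ell/2,\ell/2]}$ and $\Phi=\int w(\xi_1)w(\xi_2)e^{-i\xi\cdot P}d\xi$. Then $\|\Phi\|\le1$. For a small constant $\ell$ we have $\|\Phi\psi-\psi\|\le\ell\|P\psi\|\le\frac18$.

The kernel of $\Phi$ factorizes:
$$
(\Phi F)(x)=\int F(z)\,\big[w(x_1-z_1)e^{-i\Omega z_2x_1}\big]\big[w(x_2-z_2)e^{i\Omega z_1x_2}\big]\,dz .
$$
Pair either bracket with a unit vector of $L^2(\mathbb R)$. By Plancherel's theorem, the resulting function of $z$ has squared norm $2\pi/(\Omega\ell)$. For unit vectors $\phi_1,\phi_2$, the Cauchy-Schwarz inequality gives
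$$
|\langle\phi_1\otimes\phi_2,\Phi F\rangle|\le\frac{2\pi}{\Omega\ell}\|F\|_\infty .
$$

Take $F=\psi\mathbf 1_{\{|\psi|\le C'/\sqrt N\}}$. By (19), $\|\psi-F\|\le\frac18$ for a large constant $C'$. The Schmidt coefficients of $v$ sum to at most $\sqrt q$. Thus
$$
\tfrac12\le\tfrac14+|\langle v,\Phi F\rangle|\le\tfrac14+C\sqrt{q/N}.
$$
An element of $X_1\otimes X_2$ has rank at most $\min_j\dim X_j$, which gives the second assertion.

(b) Put $R=\sqrt N$. Suppose $\sum_K(p_K+1)^2\le\vartheta^{14}R^4$ for a small constant $\vartheta$. Call $K$ *fine* if its diameter satisfies $h_K<(p_K+1)/(\vartheta^6R)$. The fine triangles have total area at most $\vartheta^2R^2$.

On every other triangle, take a Lipschitz cutoff $\zeta$ that vanishes within distance $\vartheta^4h_K$ of $\partial K$ and equals one beyond twice that distance. Set $\zeta=0$ elsewhere.

A polynomial $F$ of degree at most $p$ satisfies
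$$
\int_a^b(s-a)(b-s)|F'|^2\,ds\le p(p+1)\int_a^b|F|^2\,ds,
$$
as its Legendre expansion shows. Applying this on horizontal and vertical chords gives $\|\nabla(\zeta v)\|\le C\vartheta^2R$.

With $\mathbf t=(-x_2,x_1)/|x|$ we have
$$
\Omega|x|\psi=-i\,\mathbf t\cdot\nabla\psi-\mathbf t\cdot P\psi .
$$
Integration by parts along circles yields
$$
\Big|\int_{|x|\ge\vartheta R}\zeta\bar v\psi\Big|\le\frac{\|\nabla(\zeta v)\|+\|P\psi\|}{\Omega\vartheta R}\le C\vartheta+\frac C{\vartheta R}.
$$

Within $|x|\le R/\vartheta$, the rest of $\langle v,\psi\rangle$ comes from the central disc, the fine triangles and the boundary strips. Their total area is at most $C\vartheta^2R^2$, by the bounds on angles and diameters. By (19) they carry mass at most $C\vartheta$, and the region $|x|>R/\vartheta$ carries at most $C\vartheta^2$. Hence
$$
\tfrac12\le C\sqrt\vartheta+\frac C{\vartheta R}.
$$
This is false for a small fixed $\vartheta$ and large $R$. For bounded $R$ the assertion is trivial.

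(c) The identity $\Delta_j=S_j^2+h^2\Delta_j^2/4$ gives
$$
L^{\rm c}=\tfrac12(S_1+\Omega x_2)^2+\tfrac12(S_2-\Omega x_1)^2+\tfrac{h^2}8(\Delta_1^2+\Delta_2^2)+V. \tag{20}
$$
The commutator of the two operators in the first two brackets is $i\Omega\,[2-h^2(\Delta_1+\Delta_2)/2]$. Put $s=\langle u,(\Delta_1+\Delta_2)u\rangle$ and $I=\frac g2\int_h|u|^4$. It follows that
$$
E_h^{\rm c}[u]\ge\Omega+\tfrac{h^2}{16}s(s-4)+I .
$$

Equation (20) and $S_j^2\le\Delta_j$ also give $\Omega\||x|u\|_h\le\sqrt s+C$. Half of the mass thus lies in a disc of area $C(1+s)$, so $I\ge cg/(1+s)$. Consequently
$$
\tfrac{h^2}{16}s(s-4)+\frac{cg}{1+s}\le\tfrac{h^2}{16}s(s-4)+I\le\frac{Cg}N .
$$

We may again assume that $N$ is large. If $s\le8$, the left side is at least $cg/9-h^2/4$, which is impossible for small $h$. So $s>8$, and we obtain
$$
s\ge cN,\qquad h^2\le Cg/N^3,\qquad I\le Cg/N .
$$
A normalized function on $n$ points has $I\ge g/(2nh^2)$. Hence $n\ge cN/h^2\ge cN^4/g$. ∎

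Table 1 collects the bounds.

**Table 1.** Number of unknowns in the regime (17).

| Discretization | Accuracy demanded | Unknowns |
|---|---|---|
| Central differences of Ref. [1] | discrete energy at most $\Omega+2\varepsilon$ | at least $cN^3$, and $c_gN^4$ at fixed $g$ |
| Any Cartesian product basis | overlap $1/2$ | at least $cN^2$ |
| Shape-regular adaptive elements of any degrees, as in Theorem 3(b) | overlap $1/2$ | at least $cN^2$ |
| Covariant differences (2) | energy and residual errors at most $\delta$ | at most $N\,\mathrm{polylog}(N/\delta)$ |

### 4.3. The 61-vortex example

Reference [1] reports $E=2.951$ for its 2D lattice with $g=500$ and $\Omega=0.978$.

**Proposition 2.** *For these parameters, $E_0<2.90$.*

*Proof.* We use the classical triangular Abrikosov function $\varphi$ [17,18]. It satisfies $T\varphi=\Omega\varphi$, and $|\varphi|^2$ is periodic with mean one. Put $n_{jk}=j^2+jk+k^2$ for $(j,k)\in\mathbb Z^2$. The Fourier coefficients of $|\varphi|^2$ have moduli $e^{-\pi n_{jk}/\sqrt3}$, at wave vectors of squared length $8\pi\Omega n_{jk}/\sqrt3$. The moduli with $(j,k)\ne0$ sum to less than $1.01$, and the mean of $|\varphi|^4$ is less than $1.16$.

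Take
$$
\psi_z=F\,e^{iA(z)\cdot x}\varphi(x-z),\qquad F=\sqrt{\frac3{\pi R^2}}\Big(1-\frac{|x|^2}{R^2}\Big)_+,\qquad R^2=176 .
$$
Integration by parts gives
$$
\langle\psi_z,(T-\Omega)\psi_z\rangle=\tfrac12\int|\nabla F|^2|\varphi(x-z)|^2 .
$$
Averaging $z$ over a lattice cell, we find a $z$ with
$$
E[\psi_z]-\Omega\|\psi_z\|^2\le\frac3{R^2}+\frac{\kappa^2R^2}8+\frac{9(1.16)g}{10\pi R^2}<0.0171+0.9574+0.9441=1.9186 .
$$

The Fourier transform of $F^2$ is $48J_3(|k|R)/(|k|R)^3$, where the Bessel function satisfies $|J_3|\le1$. Every nonzero reciprocal vector has $|k|R>49.9$. So for every $z$,
$$
\|\psi_z\|^2\ge1-\frac{1.01\cdot48}{49.9^3}>0.9996 .
$$
Normalizing gives $E_0\le0.978+1.9186/0.9996^2<2.90$. ∎

Equation (20) suggests a cause for the discrepancy. Since the local wave number is about $\Omega|x|$, its third term acts like an artificial quartic trap. This explanation is heuristic, and we have not separated it from possible metastability.

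## 5. Summary and conclusions

We have proved an error bound for covariant differences of every order, in 2D and 3D, whose constant is independent of all physical parameters. It covers ground-state energies and the residuals of stationary states, and it assumes no spectral gap. In the 2D rapid-rotation regime it gives nearly linear storage and work per iteration in the vortex number. Cartesian product bases and shape-regular finite elements need at least quadratically many unknowns there, and the scheme of Ref. [1] needs at least cubically many.

The results have the following limits.

- The constants are not optimized and no implementation was tested, so the vortex number at which the method becomes faster in practice is not determined.
- The iteration converges to a stationary state, which need not be a global minimizer.
- Turning the energy or residual bound into a distance between wave functions requires a stability constant. By the Corollary, such a constant would affect the grid size only through its logarithm.
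- The lower bounds concern the wave function in the usual rotating-frame gauge. They do not cover Landau-level bases [12,13] or quantics tensor trains [19].
- Real-time propagation is not analyzed.
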